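\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cut}{\partial}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\title{Circular flows and cut ratios of random regular graphs:\\ a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Jafari's theorem that, for each odd $d\ge5$, a random $d$-regular graph asymptotically almost surely has circular flow number below $2+4/(d-1)-\varepsilon_d$. All of his explicit constants are recovered, as are the strongly connected Jaeger orientations at degree $4p+1$. From degree nineteen on, every cut inequality follows from one application of Cauchy--Schwarz to the resolvent of the adjacency matrix. At smaller degrees we transfer cut inequalities from a planted orientation, using a second moment that is controlled by two numbers.
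\end{abstract}

\section{Introduction}

Jafari \cite[Theorems~1.1 and~1.2]{J} recently showed that the circular flow number of a random regular graph of odd degree $d\ge5$ stays an explicit distance below $2+4/(d-1)$. We reprove this result, with the same constant in every degree.

The threshold goes back to Jaeger. His circular flow conjecture predicts that a $4p$-edge-connected $(4p+1)$-regular graph can be oriented with all outdegrees in $\{p,3p+1\}$. Such a \emph{Jaeger orientation} need not exist when $p\ge3$ \cite{HLWZ}. For random regular graphs, existence is due to Pra\l{}at and Wormald \cite{PW} for $p=1$, to Delcourt, Huq and Pra\l{}at \cite{DHP} for $p=2$, and to Alon and Pra\l{}at \cite{AP} for large $p$. Greenhill, Isaev and Lewis \cite{GIL} treat $p=3,4$. Work of Li, Li and Liu on $p\le4$, and of Li and Li on large odd degrees, is described in \cite[Section~1]{J}.

Let $G_{n,d}$ be uniform among simple $d$-regular graphs on $n$ labelled vertices. The degree is fixed, $n$ is even, and a.a.s.\ means with probability tending to one as $n\to\infty$. The circular flow number $\phi(G)$ is the infimum of those $r$ for which some orientation of $G$ carries a circulation with values in $[1,r-1]$.

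\begin{theorem}\label{main:jaeger}
Fix $p\ge1$. Then a.a.s.\ $G_{n,4p+1}$ has a strongly connected Jaeger orientation and circular flow number less than $2+1/p-\varepsilon_{4p+1}$, where $\varepsilon_{4p+1}>0$ is given below.
\end{theorem}

\begin{theorem}\label{main:flow}
Fix an odd $d\ge5$. Then a.a.s.
\[
 \phi(G_{n,d})<2+\frac2{q_d-1}=:2+\frac4{d-1}-\varepsilon_d ,
\]
where $q_d=d/2-2+(2/\pi)\sqrt d$ for $d\ge21$, and otherwise
\[
\begin{array}{c|cccccccc}
 d&5&7&9&11&13&15&17&19\\\hline
 q_d&3+\frac2{24005}&4.2&5.05&6.01&7.1&8.01&9.2&10.1\\[3pt]
 2+\frac2{q_d-1}&3-\frac1{24006}&\frac{21}8&\frac{202}{81}&\frac{1202}{501}&\frac{142}{61}&\frac{1602}{701}&\frac{92}{41}&\frac{202}{91}
\end{array}
\]
In every case $q_d>(d+1)/2$, so $\varepsilon_d>0$.
\end{theorem}

The further results of \cite{J}, which compare flows and orientations with the maximum bisection, are not treated here. No result of \cite{J} and no earlier orientation count is used.

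\subsection{The argument}

As in \cite{J}, we look for a balanced signing $\sigma$ such that every set $S$ has more than $q_d|\sigma(S)|$ boundary edges.

For $d\ge19$, it is enough that a single quadratic form in $\sigma$ be small. We evaluate this form for the signs of the Gaussian wave of Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV}, which Lyons \cite{LY} used to construct bisections. Eigenvalues were applied to Jaeger orientations in \cite{AP}, for unspecified large degrees. Our criterion replaces the joint count of bisections and sets in \cite{J}.

For $d\le17$ we follow \cite{J} in counting bad sets in a model with a planted orientation. Small sets expand well, so we can afford to change $o(n)$ edges. A second moment up to polynomial factors and a concentration inequality therefore take the place of small subgraph conditioning for orientations. This combination is due to Frieze \cite{FZ}, in another setting. At degree seven we plant divergences $\pm5$ with a few exceptions. One scalar inequality then covers all degrees from seven to seventeen.

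At degree five the large monochromatic trees of the planted signing must be broken up. The idea of recolouring them and then restoring balance comes from \cite{J}. Here the recolouring is deterministic, and it needs only two counts in the planted model.

Section~\ref{sec:cuts} reduces the theorems to cut inequalities. Sections~\ref{sec:large}, \ref{sec:planted} and~\ref{sec:five} treat the three ranges of degrees. The scalar estimates are in Appendix~\ref{app}.

\section{Strict circular flows from cut ratios}\label{sec:cuts}

For a vertex set $S$, let $e(S)$ count the edges inside $S$, and let $\cut S$ be the set of edges between $S$ and its complement. A signing $\sigma:V\to\{\pm1\}$ is \emph{balanced} if its values sum to zero. Write $\sigma(S)=\sum_{v\in S}\sigma_v$, and define the cut ratios
\[
 q_G(\sigma)=\min_{\sigma(S)\ne0}\frac{|\cut S|}{|\sigma(S)|},\qquad
 q^*(G)=\max_{\sigma\text{ balanced}}q_G(\sigma).
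\]
The following criterion is standard; compare \cite[Lemma~2.1]{J}.

\begin{lemma}\label{lem:criterion}
Let $G$ be connected and regular of odd degree $d$, with $q^*(G)>q>1$. Then $\phi(G)<2+2/(q-1)$. For each odd $j$ with $1\le j\le q$, there is a strongly connected orientation with outdegrees $(d\pm j)/2$.
\end{lemma}

\begin{proof}
Choose $\sigma$ attaining $q^*=q^*(G)$. By Hakimi's theorem \cite{HA}, integers $g(v)$ summing to the number of edges are the outdegrees of an orientation if $\sum_{v\in S}g(v)\ge e(S)$ for all $S$. For $g=(d+j\sigma)/2$ this reads $|\cut S|+j\sigma(S)\ge0$, which holds. The numbers of arcs leaving and entering a nonempty proper set $S$ are then $(|\cut S|\pm j\sigma(S))/2$, and both are positive. For $j=1$ their ratio is at most $(q^*+1)/(q^*-1)$. By Hoffman's theorem \cite{HO}, a circulation in $[1,r-1]$ exists when all such ratios are at most $r-1$. Hence $\phi(G)\le2+2/(q^*-1)$.
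\end{proof}

Both theorems thus follow once we know that $q^*(G_{n,d})>q_d$ a.a.s. For Theorem~\ref{main:jaeger}, take $j=2p+1$.

\subsection{Standard facts}

Let $M$ be the adjacency matrix of $G_{n,d}$, and put $\lambda=2\sqrt{d-1}$. Friedman's theorem \cite{FR} says that a.a.s.\ all eigenvalues of $M$ on $\one^\perp$ have absolute value at most $\lambda+o(1)$. In particular the graph is connected, and
\begin{equation}\label{eq:expansion}
 |\cut S|\ge(d-\lambda-o(1))\,|S|(n-|S|)/n\qquad\text{for all }S.
\end{equation}
In the pairing model each vertex has $d$ points, and all $dn$ points are matched uniformly. We take four facts from \cite{W}.
\begin{enumerate}
\item[(F1)] The pairing is simple with probability bounded away from zero, and then it gives $G_{n,d}$.
\item[(F2)] The expected number of cycles of any fixed length is bounded.
\item[(F3)] If switching two pairs changes a function $X$ of the pairing by at most two, then $\Pr(|X-\E X|\ge t)\le2e^{-t^2/(4dn)}$ \cite[Theorem~2.19]{W}.
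\item[(F4)] For $d\ge3$, an a.a.s.\ property of $G_{n,d}$ that is preserved by adding edges also holds a.a.s.\ in $G_{n,d+1}$. This follows from the contiguity theorem for adding a perfect matching \cite[Theorem~4.15]{W}.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
Fix $\eta>0$. Then a.a.s.\ every $S$ with $0<|S|\le2^{-(d+2)/\eta}n$ has $e(S)<(1+\eta)|S|$ in $G_{n,d}$.
\end{lemma}

\begin{proof}
If a set of size $s$ fails, then some $j\ge(1+\eta)s$ of its points are matched to other points of the set. Given these $j$ points, this has probability at most $(s/n)^j$. So the expected number of such sets is at most $(e2^d(s/n)^\eta)^s\le(e/4)^s$. For fixed $s$ it tends to zero, and hence so does the sum over $s$.
\end{proof}

Call $S$ \emph{$q$-deficient} if $|\cut S|<q\sigma(S)$, and put $\Delta_q(G,\sigma)=\max_S\{q\sigma(S)-|\cut S|\}$. For balanced $\sigma$, the absence of $q$-deficient sets means that $q_G(\sigma)\ge q$. If $0<q<q'$, then every $q$-deficient set has $(q'-q)\sigma(S)<\Delta_{q'}$, and therefore
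\begin{equation}\label{eq:localize}
 |\cut S|<\frac{q}{q'-q}\,\Delta_{q'}(G,\sigma).
\end{equation}

\section{The resolvent and degrees at least nineteen}\label{sec:large}

In this section all inverses are taken on $\one^\perp$.

\begin{lemma}[The resolvent criterion]\label{lem:resolvent}
Let $G$ be $d$-regular, let $\sigma$ be balanced, and let $q>0$. Suppose that $z=d-q$ exceeds every eigenvalue of $M$ on $\one^\perp$. If $\langle\sigma,(z-M)^{-1}\sigma\rangle<n/q$, then $q_G(\sigma)>q$.
\end{lemma}

\begin{proof}
Let $s=|\sigma(S)|>0$ and $x=\one_S-(|S|/n)\one$. Balance gives $s\le\min\{|S|,n-|S|\}$, so $\|x\|^2\ge s(n-s)/n$. By Cauchy--Schwarz,
\[
 s^2=\langle\sigma,x\rangle^2\le\langle\sigma,(z-M)^{-1}\sigma\rangle\,\langle x,(z-M)x\rangle .
\]
Hence
\[
 |\cut S|=q\|x\|^2+\langle x,(z-M)x\rangle>\frac{qs(n-s)}n+\frac{qs^2}n=qs.\qedhere
\]
\end{proof}

For $z>\lambda$, define $\zeta\in(0,(d-1)^{-1/2})$ by $z=1/\zeta+(d-1)\zeta$. Let $N_0=1$ and $N_k=d(d-1)^{k-1}$ for $k\ge1$, and put
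\[
 \rho_k=(-1)^k\,\frac{1+k(d-2)/d}{(d-1)^{k/2}},\qquad
 \Gamma(z)=\frac{\zeta}{1-\zeta^2}\sum_{k\ge0}N_k\zeta^k\,\frac2\pi\arcsin\rho_k .
\]

\begin{lemma}\label{lem:wave}
Fix $z>\lambda$ and $\epsilon>0$. Then a.a.s.\ $G_{n,d}$ has a balanced signing with $\langle\sigma,(z-M)^{-1}\sigma\rangle\le(\Gamma(z)+\epsilon)n$.
\end{lemma}

\begin{proof}
Define polynomials by $P_0=1$, $P_1=\theta$, $P_2=\theta^2-d$ and $P_{k+1}=\theta P_k-(d-1)P_{k-1}$ for $k\ge2$. The matrix $P_k(M)$ counts non-backtracking walks of length $k$. The recursion gives $P_k(-\lambda)=N_k\rho_k$ and
\[
 \frac1{z-\theta}=\frac\zeta{1-\zeta^2}\sum_{k\ge0}P_k(\theta)\zeta^k ,
\]
uniformly on compact subsets of $(-z,z)$. By Friedman's theorem we may truncate this series. It is therefore enough to find, for any fixed $K$, a balanced $\sigma$ for which $\langle\sigma,P_k(M)\sigma\rangle/n$ is as close as we please to $N_k(2/\pi)\arcsin\rho_k$ for all $k\le K$.

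Let $\xi$ be a standard Gaussian vector, and put $X=(\lambda-M)^R\xi$ for a large fixed $R$. Let $\nu$ be the spectral measure of the $d$-regular tree, whose support is $[-\lambda,\lambda]$ \cite{K}. On the tree, the correlation of $X$ at distance $k$ equals
\[
 \frac{\int P_k(\theta)(\lambda-\theta)^{2R}\,d\nu}{N_k\int(\lambda-\theta)^{2R}\,d\nu},
\]
and this tends to $\rho_k$ as $R\to\infty$. The signs of two centred jointly Gaussian variables with correlation $\rho$ have correlation $(2/\pi)\arcsin\rho$.

Take $\sigma=\operatorname{sgn}X$ on $G_{n,d}$, breaking ties by $+1$. By (F2), all but $o(n)$ vertices have tree neighbourhoods of radius $R+K$. So $\sum_v\sigma_v$ has mean $o(n)$, and each $\langle\sigma,P_k(M)\sigma\rangle$ has the desired mean. Signs at distance greater than $2R$ are independent, so all these variances are $O(n)$. By Chebyshev's inequality, some outcome has all these quantities within $o(n)$ of their means. Changing $o(n)$ signs makes it balanced.
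\end{proof}

\begin{proposition}\label{prop:large}
For odd $d\ge19$, a.a.s.\ $q^*(G_{n,d})>q_d$.
\end{proposition}

\begin{proof}
Appendix~\ref{app:large} gives $q\ge q_d$ with $d-q>\lambda$ and $q\,\Gamma(d-q)<1$. Apply Lemmas~\ref{lem:wave} and~\ref{lem:resolvent}.
\end{proof}

\section{Planted orientations and degrees seven to seventeen}\label{sec:planted}

Put $m=n/2$ and $N=dn/2$. The \emph{planted model} is defined for
\[
 (d,p)\in\{(5,1),(7,1),(9,2),(10,2),(13,3),(14,3),(17,4)\}.
\]
Choose a uniform balanced signing $\sigma$. Give each positive vertex $p$ in-points and each negative vertex $p$ out-points, chosen uniformly, and give all other points the opposite direction. When $d=7$, use $2$ in place of $p$ at $\lfloor n/32\rfloor$ uniformly chosen vertices of each sign. Finally, match the $N$ out-points uniformly to the $N$ in-points.

\subsection{The transfer}

\begin{lemma}\label{lem:transfer}
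Suppose that a property holds a.a.s.\ in the planted model. Then a.a.s.\ one can replace at most $n^{2/3}$ edges of $G_{n,d}$ to obtain the multigraph of a planted outcome with that property.
\end{lemma}

\begin{proof}
Let $\mu$ be the limiting law of the directions $x\in\{\pm1\}^d$ at one planted vertex. It is invariant under permutations and under $x\mapsto-x$. For independent $x,x'$ with law $\mu$, expand
\[
 \Pi(\rho)=\E\prod_{i=1}^d(1+\rho x_ix_i')=\sum_{k\text{ even}}W_k\rho^k,
 \qquad W_k=\binom dk\bigl(\E[x_1\cdots x_k]\bigr)^2\ge0 .
\]
Here $W_2=(\E(\sum_ix_i)^2-d)^2/(2d(d-1))$ and $\Pi(1)=2^d\Pr(x=x')$. Rounded upwards, their values are
\[
\begin{array}{c|ccccccc}
 d&5&7&9&10&13&14&17\\\hline
 W_2&0.4&3.45&1.78&3.76&4.16&6.87&7.53\\
 \Pi(1)&3.2&8.05&7.12&11.4&14.4&22.6&27.6
\end{array}
\]
Thus $W_2\le d/2$ and $\Pi(1)\le1+d/2+d(d-2)/8$. For $|\rho|\le1$ it follows that
\begin{equation}\label{eq:overlap}
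 \Pi(\rho)\le1+W_2\rho^2+(\Pi(1)-1-W_2)\rho^4
 \le1+\frac d2\rho^2+\frac{d(d-2)}8\rho^4\le(1+\rho^2)^{d/2}.
\end{equation}

Let $\mathcal T$ be the set of direction assignments allowed in the planted model. Its elements have equal $\mu^{\otimes n}$-measure, and $\mu^{\otimes n}(\mathcal T)\ge n^{-O(1)}$ by Stirling's formula. For a uniform pairing, let $Z$ be the measure of those assignments in $\mathcal T$ that orient the pairing and give an outcome with the property. Each assignment orients $N!$ pairings, and $(2N-1)!!/N!=2^{-N}\binom{2N}N$. Hence $\E Z\ge n^{-O(1)}2^{-N}$.

Two assignments in $\mathcal T$ agree at an even number $2j$ of points, and exactly $j!(N-j)!$ pairings are oriented by both. Choose $\rho\in[-1,1]$ so that $\tau=(1+\rho)^2/(2+2\rho^2)$ equals $j/N$. By Markov's inequality and \eqref{eq:overlap}, two independent samples from $\mu^{\otimes n}$ agree at exactly $2j$ points with probability at most
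\[
 \frac{(1+\rho^2)^N}{(1+\rho)^{2j}(1-\rho)^{2N-2j}}
 =\frac{2^{-N}}{\tau^j(1-\tau)^{N-j}}\le(N+1)2^{-N}\binom Nj .
\]
Summing over $j$ gives $\E Z^2\le n^{O(1)}4^{-N}$. Therefore $\Pr(Z>0)\ge n^{-O(1)}$.

Let $X$ be the least number of pairs that must be replaced to reach a pairing with $Z>0$. Since $\Pr(X=0)\ge n^{-O(1)}$, (F3) gives $\E X=O(\sqrt{n\log n})$, and then $X\le n^{2/3}$ a.a.s. Condition on simplicity.
\end{proof}

\subsection{Counting deficient sets}

For $d\ge7$ we use the following parameters, with $\kappa=(d-q)/2$ and $\kappa'=d-\kappa$. The last two columns bound constants defined in the next proof.
\[
\begin{array}{c|cc|ccc|cc}
 d&q&\kappa&r&\theta&z&h_+<&h_-<\\\hline
 7&4.22&1.39&1/3&6/7&12&-.543&.526\\
 9&5.052&1.974&2/7&.76&80&-.40&-1.9\\
 10&6.02&1.99&2/7&.782&80&-.42&-1.9\\
 13&7.12&2.94&2/7&.782&80&-.42&-2.6\\
 14&8.12&2.94&2/7&.782&80&-.42&-2.8\\
 17&9.22&3.89&2/7&.782&80&-.42&-3.5
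\end{array}
\]

\begin{lemma}\label{lem:count}
In each row, a.a.s.\ the planted model has no $q$-deficient set with $\sigma(S)\ge\sqrt n$, except possibly sets with $n/4<|S|<3n/4$ when $d=7$.
\end{lemma}

\begin{proof}
Fix the directions. Let $S$ have $a=\alpha m$ positive and $b=\beta m$ negative vertices, with $a-b\ge\sqrt n$. Reversing all arcs preserves the model and negates $\sigma$. After complementing $S$, we may therefore assume that $\alpha+\beta\le1$, and that $\alpha+\beta\le1/2$ when $d=7$.

If $S$ is deficient, then $e(S)\ge k:=\lceil\kappa a+\kappa'b\rceil$. Suppose that $S$ has $I$ in-points and $uN\ge k$ out-points, and put $w=\alpha+r\beta$. Any $k$ given in-points are all matched into $S$ with probability
\begin{equation}\label{eq:inside}
 \prod_{i<k}\frac{uN-i}{N-i}\le u^k\exp\Bigl(-\frac{k(k-1)(1-u)}{2uN}\Bigr)\le2(\theta w)^k .
\end{equation}
We check the last step. For $d=7$ we simply have $u\le\theta w$. For $d\ge9$ we have $uN=(d-p)a+pb$, so $k/(uN)\ge\kappa/(d-p)$ and $1-u\ge p/d$. The exponential is then at most $e^{-0.024(k-1)}$. Also $u=7w/9$ for $d=9$, and $u\le(4\alpha+\beta)/5\le4w/5$ for $d>9$.

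There are $\binom Ik\le(1+z)^Iz^{-k}$ choices of the $k$ points. So $S$ is deficient with probability at most $2(1+z)^I(\theta w/z)^{\kappa a+\kappa'b}$. Let $\omega_\pm$ be the average of $(1+z)^{\operatorname{indeg}(v)}$ over the vertices of sign $\pm$, and put
\[
 h_+=\log\omega_++\kappa\log(\theta/z),\qquad h_-=\log\omega_-+\kappa'\log(\theta/z).
\]
By Maclaurin's inequality, the average of $(1+z)^I$ over sets with given $a,b$ is at most $\omega_+^a\omega_-^b$. Writing $H$ for binary entropy, the expected number of deficient sets with these parameters is at most $2e^{m\Phi}$, where
\begin{equation}\label{eq:Phi}
 \Phi=H(\alpha)+H(\beta)+\alpha(h_++\kappa\log w)+\beta(h_-+\kappa'\log w).
\end{equation}
Appendix~\ref{app:middle} shows that $\Phi\le-\alpha/200$. Since $a\ge\sqrt n$, the sum over $a,b$ is $o(1)$.
\end{proof}

\begin{proposition}\label{prop:middle}
For odd $7\le d\le17$, a.a.s.\ $q^*(G_{n,d})>q_d$.
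\end{proposition}

\begin{proof}
Take a row of the table, and let $G=G_{n,d}$. Lemma~\ref{lem:transfer} gives a nearby planted outcome $(G',\sigma)$ satisfying Lemma~\ref{lem:count}. When $d=7$, summing divergences in $G'$ gives $|\cut S|\ge5\sigma(S)-n/16$, so every $q$-deficient set has $|\cut S|<0.34n$. By \eqref{eq:expansion}, sets with $n/4<|S|<3n/4$ have more than $0.39n$ boundary edges in $G$, so they are not deficient in $G'$. In every row we conclude that $\Delta_q(G,\sigma)=o(n)$.

Fix $0<q_0<q$, and suppose that $S$ is $q_0$-deficient in $G$. By \eqref{eq:localize} and \eqref{eq:expansion}, $s=\min\{|S|,n-|S|\}$ is $o(n)$. Lemma~\ref{lem:sparse} then gives $|\cut S|\ge(d-9/4)s\ge q_0\sigma(S)$, a contradiction. So $q^*(G)\ge q_0$. This settles $d=7,9,13,17$, and (F4) carries the bounds at degrees ten and fourteen to degrees eleven and fifteen.
\end{proof}

\section{Recolouring at degree five}\label{sec:five}

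Put $q=3+1/12002$ and $q'=3+10^{-4}$. Since $q>q_5$, the next proposition completes the proof of both theorems.

\begin{proposition}\label{prop:five}
A.a.s.\ $q^*(G_{n,5})\ge q$.
\end{proposition}

In a $5$-regular multigraph, let $S$ maximize $t\sigma(S)-|\cut S|$ for some $t>3$. Moving one end of a boundary edge to the other side raises $|\cut S|$ by at most three. Consequently,
\begin{equation}\label{eq:optimal}
 \text{each edge of $\cut S$ joins a positive vertex of $S$ to a negative vertex outside $S$.}
\end{equation}

\subsection{Two counts in the planted model}

\begin{lemma}\label{lem:fivelarge}
In the planted model of degree five, a.a.s.\ $\Delta_{q'}\le10^{-32}n$.
\end{lemma}

\begin{proof}
Let a maximizing set have $a$ positive vertices, $b$ negative vertices and $i$ entering arcs. With $D=a-b$, it has $o=3D+i$ leaving arcs, and $\Delta_{q'}=10^{-4}D-2i$. If the assertion fails, then $D>10^{-28}n$ and $i<hD$, where $h=5\cdot10^{-5}$. Write $\bar a=m-a$ and $\bar b=m-b$. The expected number of sets with these parameters that satisfy \eqref{eq:optimal} is
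\[
 E_i=\binom ma\binom mb\cdot\binom{4a}o\binom{4\bar b}o\,o!\cdot\binom ai\binom{\bar b}i\,i!\cdot
 \frac{(4a+b-o)!\,(4\bar a+\bar b-i)!}{(5m)!}.
\]
The factors choose the set, its leaving arcs, its entering arcs, and the remaining arcs on each side. We have $4a-o\le4a+b-o$ and $4\bar b-o\le4\bar a+\bar b-i$, so $E_{i+1}\le E_i\,m^2/(3D(i+1))$. Therefore
\[
 \sum_{i\le hD}E_i\le E_0\Bigl(\frac{em^2}{3hD^2}\Bigr)^{hD}\le10^{60hD}E_0\le e^{0.007D}E_0 .
\]
Put $s=b/D$, $t=\bar a/D$ and $L(x)=x\log x$. Stirling's formula gives $\log E_0=D\Psi+O(\log n)$, where
\begin{equation}\label{eq:Psi}
\begin{split}
 \Psi&=\log\frac{4^8}{3^35^5}+g(s)+g(t)-3\{L(1+s+t)-L(1+s)-L(1+t)\},\\
 g(u)&=L(1+5u)-L(1+4u)-L(u)-u\log(5^5/4^4).
\end{split}
\end{equation}
Appendix~\ref{app:five} shows that $\Psi\le-0.008$. The sum over $a,b$ is therefore $o(1)$.
\end{proof}

Call an arc \emph{ordinary} if it runs from a positive vertex to a negative one. The components formed by all other arcs are the \emph{blocks}. Each such arc uses the unique in-point of a positive vertex or the unique out-point of a negative vertex. It uses two such points exactly when it runs from negative to positive. Counting arcs shows that a block is either monochromatic and unicyclic, or a tree made of two monochromatic trees and one arc between them. Every monochromatic component of the planted multigraph lies in a block. Put $\delta=10^{-37}$.

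\begin{lemma}\label{lem:blocks}
A.a.s.\ the following hold for every union $U$ of blocks, where $k$ is the number of these blocks that are trees.
\begin{enumerate}
\item[(i)] If $|U|\le10^{-22}n$, then $e(U)-|U|\le2k/11$.
\item[(ii)] If $k\le\delta n$, then $|U|<3000\,\delta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|U|\le10^{-22}n$, and that $U$ has $a$ positive vertices, $b$ negative vertices and $j$ internal ordinary arcs. Then $e(U)-|U|=j-k$ and $j\le2|U|$. The vertices and internal arcs can be chosen in at most
\[
 m^{a+b}\,\frac{j!}{k!}\,M_aM_b\quad\text{ways},\qquad\text{where }M_a=\frac{(4a)!}{(a-k)!\,j!\,(3a+k-j)!}.
\]
In a sequential exposure, each of the $|U|+j-k$ chosen arcs occurs with probability at most $1/(5m-5|U|)$. Each of the other $3|U|+2k-2j$ points must lie on an ordinary arc to the outside, which has probability at most $4m/(5m-5|U|)$. For $\tau>0$, the multinomial theorem gives
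\[
 M_a\,(4/3)^{a-k}\,\tau^j\,4^{3a+k-j}\le(16/3+\tau)^{4a}.
\]
So the expected number of unions with parameters $a,b,k,j$ is at most
\begin{equation}\label{eq:blocks}
 \frac{j!}{k!}\Bigl(\frac{16m}{45}\Bigr)^k\Bigl(\frac5{\tau^2m}\Bigr)^j
 \Bigl[(1+10^{-20})\,\frac34\Bigl(\frac{16}{15}+\frac\tau5\Bigr)^4\Bigr]^{|U|}.
\end{equation}

If (i) fails, then $j-k\ge1$ and $k<\frac{11}2(j-k)$. With $\tau=1/30$, the bound \eqref{eq:blocks} is at most
\[
 0.996^{|U|}\,1600^k(4500j/m)^{j-k}\le0.996^{|U|}\bigl(8\cdot10^{21}|U|/n\bigr)^{j-k}.
\]
The last base is less than one, so the sum over all parameters is $O(1/n)$.

For (ii), take $\tau=10^{-4}$. When $k\le\delta n$, the bound \eqref{eq:blocks} is at most
\[
 0.971^{|U|}\,n^k/k!\le0.971^{|U|}(e/\delta)^{\delta n}\le0.971^{|U|}e^{87\delta n}.
\]
Since $0.971^{3000}<e^{-88}$, this excludes $3000\delta n\le|U|\le10^{-22}n$. A monochromatic component $K$ has at most $3|K|+2$ boundary edges, so $10^{-4}|K|-2\le\Delta_{q'}$. By Lemma~\ref{lem:fivelarge}, every block has order at most $3\cdot10^{-28}n$. A larger counterexample to (ii) would therefore contain one in the excluded range.
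\end{proof}

\subsection{The new signing}

Let $G=G_{n,5}$, and let $(G',\sigma)$ be a planted outcome given by Lemma~\ref{lem:transfer} that satisfies the last two lemmas. Blocks always refer to $G'$. A \emph{piece} is a subtree of $G$ that has order at most $3000$ and lies in one block.

\begin{lemma}\label{lem:recolour}
A.a.s.\ $G$ has a balanced signing $\sigma'$, differing from $\sigma$ at no more than $2\cdot10^{-33}n$ vertices, with the following property. Each monochromatic component is either a piece, or is obtained from a \emph{centre} by attaching at most four pieces, each by one edge. A centre is a single vertex or a single edge.
\end{lemma}

\begin{proof}
\emph{The free set.} By Lemma~\ref{lem:blocks}(ii), fewer than $\delta n$ tree blocks have order above $3000$. Together with the unicyclic blocks, they cover fewer than $3000\delta n$ vertices. Let $F$ initially be the union of all these blocks and of those that meet an edge where $G$ and $G'$ differ. It contains $k_0\le\delta n+o(n)$ tree blocks.

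As long as some other block sends at least two edges to $F$, add it to $F$. After $r$ additions, $e(F)-|F|\ge r-k_0$ in $G'$. Lemma~\ref{lem:blocks}(i) gives $r-k_0\le2(k_0+r)/11$, that is, $r\le13k_0/9$. So the process stops with $|F|\le10^{-33}n$. Keep the signs outside $F$. The monochromatic components of $G-F$ are pieces, and each sends at most one edge to $F$.

\emph{Signing $F$.} We show by induction that each $W\subseteq F$ can be signed so that every monochromatic component of $G[W]$ has at most two vertices and is adjacent to at most four of these pieces of its own sign.

Suppose first that some $v\in W$ has at most one neighbour in $W$. Sign $W-v$, and give $v$ the sign opposite to that of its neighbour. If there is no such neighbour, give $v$ a sign carried by at most two adjacent pieces.

Otherwise $G[W]$ has minimum degree at least two, and we claim that it contains a path $u_1u_2u_3$ of vertices of degree two. If not, suppressing the vertices of degree two leaves $v'$ vertices and $e'\ge3v'/2$ edges, with
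\[
 |W|\le v'+2e'\le8(e'-v')=8(e(W)-|W|).
\]
This contradicts Lemma~\ref{lem:sparse} with $\eta=1/8$. Sign the rest of $W$. Give each of $u_1,u_3$ the sign opposite to that of its neighbour in $W$ off the path, or give them different signs if they are adjacent. If $u_1$ and $u_3$ agree, give $u_2$ the other sign. If they disagree, give $u_2$ a sign carried by at most one adjacent piece, which is possible because each $u_i$ is adjacent to at most three pieces. The resulting monochromatic edge is adjacent to at most $3+1$ pieces of its sign. This completes the induction. The case $W=F$ gives the required components, with their centres in $F$.

\emph{Restoring balance.} While the signing is unbalanced, flip a vertex $v$ of the majority sign with three properties: it has a neighbour of its own sign, it lies on no cycle of length at most $3001$, and it and its neighbours lie in components without a centre. Its old component splits into pieces, and $v$ becomes a centre with at most four pieces attached.

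At most $|F|$ flips are needed, and a suitable vertex always exists. Indeed, by Friedman's theorem the majority class spans at least $(1/8-o(1))n$ edges, so at least $n/21$ of its vertices have the first property. The second property excludes $o(n)$ vertices by (F2), and the third excludes at most $6\cdot12002\cdot2|F|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
The monochromatic components of $\sigma'$ are trees of order at most $12002$. By Lemma~\ref{lem:fivelarge} and the bounds on changed edges and signs, $\Delta_{q'}(G,\sigma')\le2\cdot10^{-32}n$.

Suppose that $S$ maximizes $q\sigma'(S)-|\cut S|$ and is $q$-deficient. Passing to the complement and to $-\sigma'$ if necessary, assume that $|S|\le n/2$. Since $q'-q>1/60000$, \eqref{eq:localize} and \eqref{eq:expansion} give $|S|\le10^{-26}n$.

By \eqref{eq:optimal}, $S$ is a union of $x$ positive and $y$ negative trees, and it contains all neighbours of its $b$ negative vertices. A tree of order $s$ meets $3s+2$ bichromatic edges. So $S$ spans $\ell=3b+2y$ bichromatic edges, and $|\cut S|=3\sigma'(S)+2(x-y)$. Deficiency gives $2(x-y)<\sigma'(S)/12002\le x$. Thus $x<2y\le2b$, and
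\[
 e(S)-|S|=\ell-x-y>2b,\qquad |S|\le12002x+b<24005b .
\]
Lemma~\ref{lem:sparse} with $\eta=1/12003$ now shows that $|S|$, and hence $b$, is at least a fixed positive multiple of $n$.

Delete from $S$ every positive piece that meets none of the $\ell$ bichromatic edges. This does not decrease $e(S)-|S|$. What remains consists of $b$ negative vertices, at most $2x$ vertices of positive centres, and at most $\ell$ pieces. It therefore meets at most $b+2x+\ell<10b$ blocks. Their union $U$ has $|U|\le3000|S|+3000\delta n\le10^{-22}n$. Blocks are connected in $G'$, so each further vertex of $U$ can be added together with a new edge. Hence $e(U)-|U|\ge2b-n^{2/3}$ in $G'$. Lemma~\ref{lem:blocks}(i) bounds the same quantity by $20b/11$, a contradiction.
\end{proof}

\appendix
\section{The scalar estimates}\label{app}

\subsection{Degrees at least nineteen}\label{app:large}

Put $c=2/\pi$ and $T_k=N_k\zeta^k(\arcsin|\rho_k|-|\rho_k|)$. The function $(\arcsin x-x)/x^3$ is increasing, and $|\rho_{k+1}/\rho_k|\le\frac32(d-1)^{-1/2}$ for $k\ge1$. Hence $T_{k+1}/T_k\le27/(8(d-1))<1$ for $k\ge1$. In the series for $\Gamma$, write $\arcsin\rho_k=\rho_k+(\arcsin\rho_k-\rho_k)$. The first part sums to $c/(z+\lambda)$, and the second is alternating. Since $\zeta/(1-\zeta^2)=1/(z-d\zeta)$, we obtain
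\begin{equation}\label{eq:Gamma}
 \Gamma(z)\le\frac c{z+\lambda}+\frac{1-c-c(T_1-T_2)}{z-d\zeta},\qquad T_1-T_2\ge0 .
\end{equation}
For $d\le25$, choose $\zeta$ as follows and put $q=d-z$.
\[
\begin{array}{c|c|cc|cc}
 d&\zeta&q>&q_d\le&T_1-T_2>&q\Gamma(z)<\\\hline
 19&.173&10.105&10.1&.047&.972\\
 21&.1536&11.4175&11.4174&.040&.9993\\
 23&.133&12.555&12.554&.034&.985\\
 25&.118&13.693&13.684&.029&.979
\end{array}
\]
In the closest case, $d=21$, we have $q<11.4176$ and $\Gamma<.034363+.157312\cdot.337916<.087522$.

For $d\ge27$, take $q=q_d$ and $s=\sqrt d$. The inequality $z\ge d/2.87+2.87(d-1)/d$ holds at $d=27$, and the difference of its two sides increases with $d$. It gives $z>\lambda$ and $d\zeta\le2.87$. Also $\lambda\ge2s-0.2$. So \eqref{eq:Gamma} yields
\[
 \Gamma(z)\le\frac c{q+A}+\frac{1-c}{q-B},\qquad A=2(1-c)s+3.8,\quad B=2cs-1.13 .
\]
The right side is less than $1/q$ exactly when $q(cA-(1-c)B)>AB$. Here $cA-(1-c)B=3.8c+1.13(1-c)>2.829$, and
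\[
 2.829q-AB>0.489s^2-2.22s-1.37>0\qquad(s\ge\sqrt{27}).
\]

\subsection{Degrees seven to seventeen}\label{app:middle}

We bound \eqref{eq:Phi}. For $d\ge9$ we have $w\le1$, so we may replace $(\kappa,\kappa',h_+,h_-)$ by $(1.97,7,-0.4,-1.9)$. Put $s=1$ in this case, and $s=1/2$ for $d=7$. Let $t=\beta/\alpha\in[0,1]$. Using $H(\beta)\le\beta(1-\log\beta)$ and $\alpha\le s/(1+t)$, we get
\[
 \Phi/\alpha\le f(\alpha)+h_++t\{1+h_-+\kappa r+(\kappa'-1)\log s-\log t\}-t\psi(t),
\]
where $f(\alpha)=H(\alpha)/\alpha+\kappa\log\alpha$ and $\psi(t)=(\kappa'-1)\log(1+t)-\kappa'\log(1+rt)$. The function $\psi$ is concave on $[0,1]$, so $\psi(t)\ge t\psi(1)$. The derivative of $f$ with respect to $\log\alpha$ is $\kappa+\alpha^{-1}\log(1-\alpha)$, which is decreasing.

For $d=7$ this derivative is positive at $1/2$, so $f\le f(1/2)<0.423$. Also $\psi\ge0$. Hence
\[
 \Phi/\alpha\le-0.12+t(-1.205-\log t)\le-0.12+e^{-2.205}<-0.009 .
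\]
For $d\ge9$ the maximum of $f$ lies in $[0.78,0.79]$ and is less than $0.19$. Also $\psi(1)>2.39$ and $-t\log t\le e^{-2}+t$. Hence
\[
 \Phi/\alpha\le-0.21+e^{-2}+0.663t-2.39t^2<-0.02 .
\]

\subsection{Degree five}\label{app:five}

The constant term in \eqref{eq:Psi} is less than $-0.2526$. Writing $\Lambda$ for the expression in braces, it suffices to show that $g(s)+g(t)-3\Lambda\le0.2445$. By symmetry, assume that $s\le t$. Integrating $\partial\Lambda/\partial s$ gives $3\Lambda\ge s\log(1/R)\ge0$, where $R=((1+t)/(1+2t))^3$.

We use two bounds on $g$. Gibbs' inequality gives, for $0<\tau<1$,
\begin{equation}\label{eq:tangent}
 g(u)\le-\log(1-\tau)+u\log\frac{4^4}{5^5\tau(1-\tau)^4}.
\end{equation}
Moreover, $\log(5/4)-g(u)$ is $1+5u$ times the binary relative entropy of $u/(1+5u)$ with respect to $1/5$. That relative entropy has second derivative at least $25/4$ on $(0,1/5]$, so
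\begin{equation}\label{eq:quadratic}
 g(u)\le\log\frac54-\frac1{8(1+5u)}.
\end{equation}

If $t\le1/10$, then \eqref{eq:tangent} with $\tau=1/15$ gives $g(s)+g(t)<0.235$. If $t\ge1/10$, take $\tau=R/8<0.0963$. Then $(1-\tau)^4>8\cdot4^4/5^5$, so \eqref{eq:tangent} gives $g(s)-3\Lambda\le-\log(1-\tau)\le1.052R/8$. Together with \eqref{eq:quadratic}, this yields
\[
 g(s)+g(t)-3\Lambda\le\log\frac54+\frac18\Bigl(1.052R-\frac1{1+5t}\Bigr)\le\log\frac54+\frac{0.17}8<0.2445 .
\]
After clearing denominators, the middle inequality reads
\[
 0.118-0.546t+0.204t^2+2.728t^3+1.54t^4\ge0 .
\]
It holds because $0.059+0.059+2.728t^3\ge0.63t$ by the arithmetic--geometric mean inequality.

\section*{AI disclosure}
This paper was written by an AI system. The numerical values are evaluations of the displayed formulas and have not been checked by a separate program.

\end{document}
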